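\documentclass[12pt,oneside]{amsart}

\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\g}{\mathsf{g}}
\newcommand{\tg}{\widetilde{\mathsf{g}}}
\newcommand{\eg}{\widehat{\mathsf{g}}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[A simple approximation scheme for the genus of dense graphs]{A simple deterministic approximation scheme\\ for the genus of dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jing and Mohar proved that the genus of a dense graph of order $n$ can be approximated within a factor of $1+\varepsilon$ in time $O(f(\varepsilon)\,n^2)$, and that a randomized algorithm can find a corresponding embedding. We give a short proof of both results by means of a single deterministic algorithm. The algorithm splits the graph into subgraphs of constant order, embeds each of them by exhaustive search, and concatenates the local rotations. Its analysis rests on one inequality for a convex function, which takes the place of regular partitions, quasirandom graphs and hypergraph matchings. Apart from textbook facts, we use only the triangle removal lemma and an explicit expander.
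\end{abstract}

\maketitle

\section{The genus of dense graphs --- Overview}

\subsection{The genus problem}

The \emph{genus} $\g(G)$ of a graph $G$ is the least number of handles that must be added to the sphere so that $G$ can be drawn without crossings. With crosscaps in place of handles one obtains the \emph{non-orientable genus} $\tg(G)$, and $\eg(G)=\min\{2\g(G),\tg(G)\}$ is the \emph{Euler genus}.

Computing the genus is NP-hard by a theorem of Thomassen \cite{Th}, although Mohar \cite{Mo} showed that embeddability in a fixed surface can be decided in linear time. Approximation algorithms with large ratios were given by Chen, Kanchi, and Kanevsky \cite{CKK} and by Chekuri and Sidiropoulos \cite{CS} for graphs of bounded degree, and by Kawarabayashi and Sidiropoulos \cite{KS} for the Euler genus of arbitrary graphs.

Much more is possible for \emph{dense} graphs, those with $n$ vertices and $\e(G)\ge\alpha n^2$ edges for a fixed $\alpha>0$. Building on work of Archdeacon and Grable \cite{AG} and of R\"odl and Thomas \cite{RT} on random graphs, Jing and Mohar \cite{JM} obtained an efficient polynomial-time approximation scheme (EPTAS) for this class. They formulated it through the following two problems.

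\begin{quote}
{\sc Approximating Genus Dense}.\\
\emph{Input:} An $n$-vertex graph $G$ and an error $\varepsilon>0$.\\
\emph{Output:} An integer $g\ge\g(G)$, together with a correct assertion that $g<\varepsilon n^2$ or a correct assertion that $g\le(1+\varepsilon)\g(G)$.
\end{quote}

\begin{quote}
{\sc Approximate Genus Embedding Dense}.\\
\emph{Input:} The same.\\
\emph{Output:} A rotation system of $G$ whose genus is such an integer $g$.
\end{quote}

The main theorems of \cite{JM} solve both problems in time $O(f(\varepsilon)\,n^2)$ for explicit functions $f$. The first algorithm is deterministic, and its $f(\varepsilon)$ is described there as a tower of height $O(1/\varepsilon)$. The second is randomized, and its derandomization is left open.

Their proof starts from an algorithmic regularity lemma. It uses a multigraph version of the Haxell--R\"odl theorem \cite{HR} to cut $G$ into quasirandom pieces, which are then split into sparse random subgraphs. The faces come from two applications of the Pippenger--Spencer theorem \cite{PS}, followed by the removal of the configurations (``blossoms'') that prevent them from forming a surface.

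\subsection{Results}

We give a short proof of the following statement.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm which, given a graph $G$ of order $n$ and $0<\varepsilon\le1$, finds a rotation system of $G$ of genus at most $\g(G)+\varepsilon n^2$ in time $O(f(\varepsilon)\,n^2)$. The function $f$ is explicit and is bounded by a tower of twos of height $O(\log(2/\varepsilon))$. The same holds for non-orientable embeddings and $\tg(G)$.
\end{theorem}

This contains both main theorems of \cite{JM}. It also removes the randomness and lowers the tower.

\begin{corollary}\label{cor:main}
Both {\sc Approximating Genus Dense} and {\sc Approximate Genus Embedding Dense} have deterministic algorithms with running time $O(f_1(\varepsilon)\,n^2)$, for an explicit function $f_1$.
\end{corollary}

\begin{proof}
We may assume that $\varepsilon\le1$. Apply Theorem \ref{thm:main} with error $\varepsilon^2/2$, and compute the genus $g$ of the output by tracing its faces. If $g\ge\varepsilon n^2$, then $\g(G)\ge(1-\varepsilon/2)g\ge g/(1+\varepsilon)$.
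\end{proof}

If $\e(G)\ge\alpha n^2$ and $n\ge12/\alpha$, then Euler's formula gives $\g(G)\ge\alpha n^2/12$. So for $\varepsilon\le\alpha/12$ the alternative $g<\varepsilon n^2$ cannot occur, and we have an EPTAS.

A \emph{fractional triangle packing} gives nonnegative weights to the triangles of $G$ so that the triangles through any edge have total weight at most $1$. Let $\nu^*(G)$ be the largest total weight of such a packing. On the way to Theorem \ref{thm:main} we prove the genus formula of Jing and Mohar. They state it for the quotient of a regular partition, and we state it for the graph itself.

\begin{theorem}\label{thm:formula}
Uniformly over all graphs $G$ of order $n$,
\[
\g(G)=\frac{\e(G)-\nu^*(G)}4+o(n^2)\qquad\text{and}\qquad
\tg(G)=\frac{\e(G)-\nu^*(G)}2+o(n^2).
\]
\end{theorem}

\subsection{Overview of the algorithm and its proof}

The algorithm has two phases.

\medskip
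{\sc Phase 1.} Without looking at the edges, write down a bounded number of families of \emph{blocks}. A block is a set of $q=q(\varepsilon)$ vertices, and two blocks of one family share at most one vertex.

{\sc Phase 2.} For each family, embed the subgraph induced by each block optimally and concatenate the local rotations. Return the best of the resulting embeddings.
\medskip

For the analysis, we take the linear program dual to $\nu^*(G)$, replace its constraints by exponential penalties, and add a small quadratic term. Call the optimum $\Phi(G)$. Convexity gives a lower bound on $\Phi(H)$ for every subgraph $H$ of $G$ (Lemma \ref{lem:key}), and we use this bound twice.

First, $H$ is obtained by deleting a suitable copy of $K_{t,t,t}$, and we find that $\Phi$ drops by little more than $t^2$. So a greedy procedure packs about $\Phi(G)/t^2$ such copies, each of which triangulates a surface. The remaining edges are packed with copies of $K_{t,2t}$, each of which quadrangulates a surface. This leads to Theorem \ref{thm:formula}. Second, $H$ is induced by a block, and we find that for one of the families almost all of $\Phi(G)$ is retained by the blocks. This leads to Theorem \ref{thm:main}.

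Several ingredients have earlier sources. The lower bound in Lemma \ref{lem:lower} and the plan of gluing triangulated tripartite pieces to quadrangulated bipartite pieces are from \cite{JM}. The existence of a large packing with copies of $K_{t,t,t}$ also follows by combining the Haxell--R\"odl theorem \cite{HR,Yu05} with a theorem of Yuster \cite{Yu12} (see \cite[Section 3.4]{DP}); we use neither result. Our exponential penalty is the dual form of entropy regularization. Cuckler and Kahn \cite{CK} used fractional matchings of maximum entropy to guide a random construction, and Chen, Sidford, and Tu \cite{CST} used entropy regularization to make fractional matchings robust under deletions. For greedy rounding with a potential function, see Young \cite{Yo}. Estimating a parameter from subgraphs of constant order is the method of property testing \cite{GGR}. Sampling with expanders and pairwise independence is standard \cite{Go}, and expanders were used in \cite{KRT} to obtain a quadratic-time regularity algorithm.

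\section{Preliminaries}

This section collects four elementary lemmas and the two theorems that we quote.

\subsection{Minimum genus embeddings}

Graphs are finite and simple, and we follow \cite{MT} for embeddings. A \emph{rotation system} $\Pi$ consists of a cyclic permutation $\pi_v$ of the neighbors of each vertex $v$. Its \emph{faces} are the closed walks in which the arc $(u,v)$ is followed by $(v,\pi_v(u))$. We write $\f(\Pi)$ for their number, $\g(\Pi)$ for the genus of $\Pi$, and $\f(G)$ for the maximum of $\f(\Pi)$ over all rotation systems of $G$.

The genus and the Euler genus are additive over components, and for connected graphs they are attained by 2-cell embeddings \cite{MT}. We therefore embed each component in its own surface and add the genera; isolated vertices have no faces. By Euler's formula, a 2-cell embedding of a graph $G$ of order $n$ with $\phi$ faces has Euler genus $\gamma$, where
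\begin{equation}\label{eq:euler}
\e(G)-\phi-n\le\gamma\le\e(G)-\phi .
\end{equation}
For a rotation system $\Pi$ we have $\gamma=2\g(\Pi)$.

\begin{lemma}\label{lem:lower}
Every graph $G$ of order $n$ satisfies $\eg(G)\ge\frac12(\e(G)-\nu^*(G))-2n$.
\end{lemma}

\begin{proof}
Consider a 2-cell embedding with $\phi$ faces. Its triangular faces, each taken with weight $\frac12$, form a fractional triangle packing, so there are at most $2\nu^*(G)$ of them. A shorter face has length $2$ and belongs to a component $K_2$. Summing the face lengths gives $2\e(G)\ge4\phi-2\nu^*(G)-n$. Now apply \eqref{eq:euler}.
\end{proof}

Let $G_1,\dots,G_s$ be edge-disjoint subgraphs of $G$ with rotation systems $\Pi_1,\dots,\Pi_s$. Their \emph{concatenation} is the following rotation system of $G$. At each vertex, cut each of the given cyclic orders into a list, write these lists one after another, append the remaining neighbors, and close the result into a cycle.

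\begin{lemma}\label{lem:glue}
The concatenation has at least $\sum_i\bigl(\f(\Pi_i)-|V(G_i)|\bigr)$ faces.
\end{lemma}

\begin{proof}
At a vertex of $G_i$, only the last neighbor in the list from $\Pi_i$ can get a new successor. This destroys at most one face of $\Pi_i$.
\end{proof}

We need just two explicit embeddings, both classical \cite{RY,Wh}.

\begin{lemma}\label{lem:pieces}
For $t\ge2$ we have $\f(K_{t,t,t})\ge2t^2$ and $\f(K_{t,2t})\ge t^2$.
\end{lemma}

\begin{proof}
Name the vertices of $K_{t,t,t}$ by $a_i,b_i,c_i$ ($i\in\ZZ_t$). Take the directed triangles $a_ib_jc_l$ with $i+j+l=0$ and $a_ic_lb_j$ with $i+j+l=1$. Every arc lies in exactly one of them. At $a_i$ they induce the permutation $c_l\mapsto b_{-i-l}\mapsto c_{l+1}$, which is cyclic, and the other vertices are symmetric. So these $2t^2$ triangles are the faces of a rotation system. Deleting the edges $a_ib_j$ merges the faces in pairs and leaves $K_{t,2t}$.
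\end{proof}

\subsection{Triples and triangles}

The next lemma is a case of a theorem of Erd\H{o}s \cite{Er}.

\begin{lemma}\label{lem:box}
Let $t\ge2$, let $|V|=n\ge4^{t^4}$, and let $S\subseteq V^3$ with $|S|\ge\exp(-t)\,n^3$. Then $S\supseteq A\times B\times C$ for some pairwise disjoint sets $A,B,C$ of size $t$.
\end{lemma}

\begin{proof}
Choose $a_i,b_i,c_i\in V$ ($1\le i\le t$) uniformly and independently. By Jensen's inequality, applied once for each of the three coordinates, all triples $(a_i,b_j,c_l)$ lie in $S$ with probability at least $(|S|/n^3)^{t^3}\ge\exp(-t^4)$. The probability that two of the $3t$ choices coincide is at most $5t^2/n$, which is smaller.
\end{proof}

We use the triangle removal lemma of Ruzsa and Szemer\'edi \cite{RS} with the bound of Fox \cite[Theorem 1]{Fox}.

\begin{theorem}[Triangle Removal Lemma]\label{thm:removal}
For $0<\eta<1/2$, let $1/\delta(\eta)$ be a tower of twos of height $\lceil405\ln(1/\eta)\rceil$. Every graph of order $n$ with at most $\delta(\eta)n^3$ triangles has a set of at most $\eta n^2$ edges that meets all its triangles.
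\end{theorem}

\subsection{Expanders}

The following bound for the Margulis expander goes back to Gabber and Galil \cite{GG}; see \cite[Construction 8.1 and Theorem 8.2]{HLW}.

\begin{theorem}\label{thm:expander}
Let $r$ be a positive integer and $Z=\ZZ_r^2$. Consider the eight permutations of $Z$ given by
\[
(u,v)\mapsto(u+2v,v),\quad(u+2v+1,v),\quad(u,v+2u),\quad(u,v+2u+1)
\]
and their inverses. The operator that averages over these permutations has $L^2$-norm at most $5\sqrt2/8$ on the functions $Z\to\mathbb R$ of mean zero.
\end{theorem}

For $q$ a power of $2$, let $\Sigma$ be the list of all $q^{18}$ products of $6\log_2q$ of these permutations. Since $(5\sqrt2/8)^6<\frac12$, every function $h:Z\to[0,1]$ with mean $\bar h$ satisfies
\begin{equation}\label{eq:sampler}
\E_{z\in Z}\bigl(\E_{\sigma\in\Sigma}\,h(\sigma(z))-\bar h\bigr)^2\le q^{-2}.
\end{equation}

\subsection{Notation}

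For the rest of the paper, $k$ is a positive integer that controls the accuracy, and
\[
\delta=\delta\Bigl(\frac1{9k^4}\Bigr),\qquad t=\frac{4k^2}{\delta},\qquad q=4^{t^4}.
\]
Note that $t$ is an integer and $q\ge t\ge10k$. We write $[q]=\{1,\dots,q\}$. If $y$ is a weighting of the edges of $G$ and $H$ is a subgraph, then $y(H)=\sum_{e\in E(H)}y_e$. A nonnegative weighting $y$ is a \emph{cover} if $y(T)\ge1$ for every triangle $T$. Double counting shows that $\nu^*(G)\le y(G)$ for every cover $y$. Running times refer to the usual RAM with words of $O(\log n)$ bits.

\section{Genus and fractional packing}

In the first subsection we define $\Phi$ and prove the main inequality. In the second we use it to construct embeddings with many faces.

\subsection{A smoothed covering problem}

Let $H$ be a graph and $y\in[0,1]^{E(H)}$. For a triangle $T$ and an edge $e$ of $H$, put
\[
x^H_T=\frac{\exp\bigl(t-t\,y(T)\bigr)}{t\,|V(H)|}\qquad\text{and}\qquad
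\ell^H_e=\sum_{T\ni e}x^H_T,
\]
where the sum is over the triangles of $H$ through $e$. Define
\[
\Psi_H(y)=\sum_{e\in E(H)}\Bigl(y_e+\frac{y_e^2}{2t}\Bigr)+\frac1t\sum_Tx^H_T,
\qquad
\Phi(H)=\min_{y\in[0,1]^{E(H)}}\Psi_H(y).
\]
A weighting that attains the minimum is \emph{optimal} for $H$. Observe that
\begin{equation}\label{eq:derivative}
\frac{\partial\Psi_H}{\partial y_e}=1+\frac{y_e}t-\ell^H_e .
\end{equation}

\begin{lemma}\label{lem:key}
Let $y$ be optimal for a graph $G$ of order $n$. With all quantities evaluated at $y$ or its restriction, the following hold.
\begin{itemize}
\item[(a)] $y_e\le\ell_e^G\le2$ for every edge $e$, and $y(G)\le\Phi(G)\le y(G)+n^2/t$.
\item[(b)] For every subgraph $H$ of $G$, spanning or not,
\[
\Phi(H)\ge\Psi_H(y)-\frac t2\sum_{e\in E(H)}\bigl(\ell^G_e-\ell^H_e\bigr)^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
If $y_e=1$, then $\ell_e^G\le1/t$, and by \eqref{eq:derivative} a small decrease of $y_e$ would decrease $\Psi_G$. Hence $y_e<1$ for all $e$, and optimality gives
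\begin{equation}\label{eq:optimal}
\ell^G_e\le1+y_e/t,\qquad\text{with equality if }y_e>0.
\end{equation}
So $y_e\le\ell_e^G\le2$. In particular $\sum_Tx_T^G=\frac13\sum_e\ell_e^G\le n^2/3$, and therefore $0\le\Phi(G)-y(G)\le n^2/(4t)+n^2/(3t)$. This proves (a).

For (b), let $y'$ be optimal for $H$ and put $d_e=y'_e-y_e$ for $e\in E(H)$. We have $(1+y_e/t)d_e\ge\ell^G_ed_e$ by \eqref{eq:optimal}, because $d_e\ge0$ when $y_e=0$. Each $x_T^H$ is a convex function of the weighting, so
\begin{align*}
\Psi_H(y')-\Psi_H(y)
&\ge\sum_{e\in E(H)}\Bigl(\bigl(1+y_e/t-\ell_e^H\bigr)d_e+\frac{d_e^2}{2t}\Bigr)\\
&\ge\sum_{e\in E(H)}\Bigl(\bigl(\ell^G_e-\ell_e^H\bigr)d_e+\frac{d_e^2}{2t}\Bigr)
\ge-\frac t2\sum_{e\in E(H)}\bigl(\ell^G_e-\ell^H_e\bigr)^2 .\qedhere
\end{align*}
\end{proof}

The next lemma is the only place where we use the removal lemma.

\begin{lemma}\label{lem:cover}
Every graph $G$ of order $n$ satisfies $\nu^*(G)\le\Phi(G)+2n^2/k$.
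\end{lemma}

\begin{proof}
Let $y$ be optimal, and obtain $y'$ by rounding each $y_e$ up to a multiple of $1/k$. Call a triangle $T$ \emph{bad} if $y'(T)<1$. A bad triangle has $y(T)\le1-1/k$, and so
\[
x^G_T\ge\frac{\exp(t/k)}{tn}\ge\frac t{2k^2n}=\frac2{\delta n}.
\]
Since $\sum_Tx^G_T\le n^2/3$, at most $\delta n^3/6$ triangles are bad.

For each triple $(a,b,c)$ of nonnegative integers with $a+b+c<k$, form a tripartite graph on three copies of $V(G)$. Join $u$ in the first copy to $v$ in the second if $uv\in E(G)$ and $y'_{uv}=a/k$, and treat the other two pairs of copies in the same way with $b$ and $c$. The triangles of this graph are ordered bad triangles of $G$, so there are at most $\delta n^3$ of them. By Theorem \ref{thm:removal}, they are all met by a set of at most $(3n)^2/(9k^4)=n^2/k^4$ edges.

Having chosen these sets for all of the at most $k^3$ triples, raise $y'$ to $1$ on the corresponding edges of $G$. Every bad triangle occurs in one of the tripartite graphs, so the result is a cover. Its total weight is at most $y(G)+n^2/(2k)+n^2/k$, and $y(G)\le\Phi(G)$.
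\end{proof}

\subsection{Greedy packing}

We now delete copies of $K_{t,t,t}$ one at a time, keeping the vertex set fixed. The optimal weighting is chosen afresh at every step, so the remaining graph need not retain any structure.

\begin{lemma}\label{lem:step}
Let $G$ have order $n\ge q$, and suppose that $\Phi(G)>2n^2/t$. Then $G$ contains a copy $F$ of $K_{t,t,t}$ such that $\Phi(G-E(F))\ge\Phi(G)-t^2-8t$.
\end{lemma}

\begin{proof}
Let $y$ be optimal for $G$. By Lemma \ref{lem:key}(a),
\[
6\sum_Tx^G_T=2\sum_e\ell^G_e\ge2y(G)>2n^2/t.
\]
View the left side as a sum over ordered triangles. Those with $y(T)>1$ contribute at most $1/(tn)$ each, and so at most $n^2/t$ together. The others contribute at most $\exp(t)/(tn)$ each, so there are more than $\exp(-t)\,n^3$ of them. Lemma \ref{lem:box} gives a copy $F$ of $K_{t,t,t}$ in which all $t^3$ triangles have $y(T)\le1$. Each edge of $F$ lies in $t$ of these triangles, whence $y(F)\le t^2$.

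Let $H=G-E(F)$, and call a triangle of $G$ \emph{lost} if it has an edge in $F$. The sum of $x_T^G$ over the lost triangles is at most $\sum_{e\in E(F)}\ell_e^G\le6t^2$. Therefore
\[
\Psi_H(y)\ge\Phi(G)-t^2-\tfrac32t-6t .
\]
For $e\in E(H)$, the difference $\Delta_e=\ell^G_e-\ell^H_e$ is the sum of $x_T^G$ over the lost triangles through $e$. A lost triangle has at most two edges in $H$, so $\sum_e\Delta_e\le12t^2$. A lost triangle through $e$ has its third vertex in $F$, so $0\le\Delta_e\le3\exp(t)/n$. Thus
\[
\frac t2\sum_{e\in E(H)}\Delta_e^2\le\frac{18t^3\exp(t)}q\le\frac t2,
\]
and Lemma \ref{lem:key}(b) completes the proof.
\end{proof}

\begin{theorem}\label{thm:faces}
Every graph $G$ of order $n\ge q$ satisfies $2\f(G)\ge\e(G)+\Phi(G)-7n^2/t$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:step} repeatedly, say $a$ times, until the remaining graph has $\Phi\le2n^2/t$. Then delete the edges of copies of $K_{t,2t}$, say $b$ of them, until no copy is left.

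Fewer than $n^2/t$ edges remain. Otherwise, the triples $(u,v,w)$ for which $uw$ and $vw$ are remaining edges would number $\sum_w\deg(w)^2\ge4n^3/t^2\ge\exp(-t)\,n^3$, and Lemma \ref{lem:box} would give another $K_{t,2t}$. Consequently,
\[
\e(G)\le3t^2a+2t^2b+n^2/t\qquad\text{and}\qquad\Phi(G)\le(t^2+8t)a+2n^2/t .
\]
Lemmas \ref{lem:glue} and \ref{lem:pieces} give $2\f(G)\ge4t^2a+2t^2b-6t(a+b)$. Since $2t^2(a+b)\le\e(G)\le n^2/2$, we obtain
\[
\e(G)+\Phi(G)-2\f(G)\le14t(a+b)+3n^2/t\le7n^2/t .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Fix $k$ and let $n\ge q$. By \eqref{eq:euler}, Theorem \ref{thm:faces} and Lemma \ref{lem:cover},
\[
4\g(G)\le2\e(G)-2\f(G)\le\e(G)-\nu^*(G)+3n^2/k .
\]
Adding a crosscap shows that $\tg(G)\le2\g(G)+1$. Lemma \ref{lem:lower} supplies both lower bounds, and $k$ is arbitrary.
\end{proof}

\section{Algorithm and analysis}

In this section we construct the families of blocks, show that one of them retains almost all of $\Phi(G)$, and deduce Theorem \ref{thm:main}.

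\subsection{Decomposition into blocks}

Let $r\ge q$ be a prime, and let $Z=\ZZ_r^2$ and $\Sigma$ be as in \eqref{eq:sampler}. Put $V=[q]\times Z$, $V_i=\{i\}\times Z$ and $n=|V|=qr^2$. Each $\sigma=(\sigma_1,\dots,\sigma_q)\in\Sigma^q$ defines a family $\mathcal B_\sigma$ of $n^2/q^2$ \emph{blocks}
\[
\bigl\{\bigl(i,\sigma_i(a+ib)\bigr)\mid i\in[q]\bigr\}\qquad(a,b\in Z).
\]
For $i\ne j$, the map $(a,b)\mapsto(a+ib,a+jb)$ is a bijection of $Z^2$. Hence any two vertices in different sets $V_i$ lie in exactly one block of $\mathcal B_\sigma$. We first show that this block usually predicts their weighted number of common neighbors.

\begin{lemma}\label{lem:sample}
Let $p:V\times V\to[0,1]$. Choose $\sigma\in\Sigma^q$ and $a,b\in Z$ uniformly and independently, and let $v_l=(l,\sigma_l(a+lb))$ for $l\in[q]$. Then for all $i\ne j$,
\[
\E\Bigl(\frac1q\sum_{l\in[q]}p(v_i,v_l)p(v_j,v_l)-\frac1n\sum_{w\in V}p(v_i,w)p(v_j,w)\Bigr)^2\le\frac{14}q .
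\]
\end{lemma}

\begin{proof}
The points $z_l=a+lb$ are uniform and pairwise independent. Given $a$ and $b$, the vertices $v_1,\dots,v_q$ are independent, and the distribution $\mu_l$ of $v_l$ depends only on $z_l$. Let $\bar\mu_l$ be the uniform distribution on $V_l$, and write $\mu(h)$ for the mean of a function $h$ under $\mu$. By \eqref{eq:sampler}, every fixed $h:V\to[0,1]$ satisfies
\begin{equation}\label{eq:mu}
\E\bigl(\mu_l(h)-\bar\mu_l(h)\bigr)^2\le q^{-2}.
\end{equation}

Let $X_l=p(v_i,v_l)p(v_j,v_l)-\bar\mu_l\bigl(p(v_i,\cdot)p(v_j,\cdot)\bigr)$. The expectation in the lemma equals $q^{-2}\sum_{l,l'}\E(X_lX_{l'})$. As $|X_l|\le1$, the terms in which $i,j,l,l'$ are not all distinct contribute at most $5/q$. For any other term, conditioning on $a,b,v_i,v_j$ gives $\E(X_lX_{l'})=\E\bigl(D_l(v_i,v_j)D_{l'}(v_i,v_j)\bigr)$, where
\[
D_l(u,v)=\sum_{w\in V_l}s_l(w)\,p(u,w)p(v,w),\qquad s_l=\mu_l-\bar\mu_l .
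\]
By the Cauchy--Schwarz inequality, it suffices to show that $\E\,D_l(v_i,v_j)^2\le9/q$ for $l\ne i,j$.

Put $h_{ww'}=p(\cdot,w)p(\cdot,w')$. Expanding the square gives
\begin{equation}\label{eq:square}
\E\,D_l(v_i,v_j)^2=\E\sum_{w,w'\in V_l}s_l(w)s_l(w')\,\mu_i(h_{ww'})\,\mu_j(h_{ww'}).
\end{equation}
Condition on $z_l$. This fixes $s_l$, while each of $z_i$ and $z_j$ remains uniform. So by \eqref{eq:mu}, the product $\mu_i(h_{ww'})\mu_j(h_{ww'})$ differs from $\bar\mu_i(h_{ww'})\bar\mu_j(h_{ww'})$ by at most $2/q$ in expected absolute value. Since $\sum_w|s_l(w)|\le2$, replacing $\mu_i,\mu_j$ by $\bar\mu_i,\bar\mu_j$ changes the right side of \eqref{eq:square} by at most $8/q$. After the replacement, it is the average of $\E\,D_l(u,v)^2$ over all fixed pairs $(u,v)\in V_i\times V_j$. This is at most $q^{-2}$, again by \eqref{eq:mu}.
\end{proof}

\begin{lemma}\label{lem:blocks}
For every graph $G$ on $V$ there is $\sigma\in\Sigma^q$ such that
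\[
\sum_{B\in\mathcal B_\sigma}\bigl(\e(G[B])+\Phi(G[B])\bigr)\ge\e(G)+\Phi(G)-2n^2/t .
\]
\end{lemma}

\begin{proof}
Let $y$ be optimal for $G$. Put $p(u,v)=\exp(-ty_{uv})$ if $uv\in E(G)$, and $p(u,v)=0$ otherwise. For every induced subgraph $H$ and every edge $uv$ of $H$,
\[
\ell^H_{uv}=\frac{\exp(t)\,p(u,v)}t\cdot\frac1{|V(H)|}\sum_{w\in V(H)}p(u,w)p(v,w).
\]
For each fixed $\sigma$, the pair $(v_i,v_j)$ in Lemma \ref{lem:sample} is uniform in $V_i\times V_j$, and $\{v_1,\dots,v_q\}$ is the block that contains it. Summing over $i<j$ and averaging over $\sigma$, we find $\sigma$ with
\[
\sum_{B\in\mathcal B_\sigma}\ \sum_{e\in E(G[B])}\bigl(\ell^G_e-\ell^{G[B]}_e\bigr)^2\le\frac{n^2}2\cdot\frac{\exp(2t)}{t^2}\cdot\frac{14}q\le\frac{n^2}{t^2}.
\]
Apply Lemma \ref{lem:key}(b) to each $G[B]$, and use $\Psi_{G[B]}(y)\ge y(G[B])$. At most $n^2/(2q)$ edges lie in no block, and each has $1+y_e\le2$. Hence
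\[
\sum_{B\in\mathcal B_\sigma}\bigl(\e(G[B])+\Phi(G[B])\bigr)\ge\e(G)+y(G)-\frac{n^2}q-\frac{n^2}{2t}.
\]
Finally, $y(G)\ge\Phi(G)-n^2/t$ by Lemma \ref{lem:key}(a), and $q\ge2t$.
\end{proof}

\subsection{Embeddings of dense graphs}

Let the input graph $G$ have order $m$. Put $k=\lceil48/\varepsilon\rceil$, which determines $t$ and $q$. The algorithm is as follows.

\medskip
{\sc Step 0.} If $m<q^3$, find a minimum genus embedding by exhaustive search and stop.

\medskip
{\sc Step 1.} Let $r$ be the least prime with $qr^2\ge m$. Add isolated vertices until $G$ has order $n=qr^2$, and identify its vertex set with $V$ arbitrarily.

\medskip
{\sc Step 2.} For each $\sigma\in\Sigma^q$ and each $B\in\mathcal B_\sigma$, find a rotation system of $G[B]$ with $\f(G[B])$ faces by exhaustive search. Let $\Pi_\sigma$ be the concatenation of these rotation systems over $B\in\mathcal B_\sigma$.

\medskip
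{\sc Step 3.} Among the $\Pi_\sigma$, output a rotation system $\Pi$ with the most faces.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $m\ge q^3$. Then $r\ge q$, and $n\le4m$ by Bertrand's postulate. Take $\sigma$ from Lemma \ref{lem:blocks}. We apply in turn Lemma \ref{lem:glue}, Theorem \ref{thm:faces} (to each of the $n^2/q^2$ blocks), Lemma \ref{lem:blocks} and Lemma \ref{lem:cover}:
\begin{align*}
2\f(\Pi)&\ge\sum_{B\in\mathcal B_\sigma}\bigl(2\f(G[B])-2q\bigr)\\
&\ge\sum_{B\in\mathcal B_\sigma}\bigl(\e(G[B])+\Phi(G[B])\bigr)-\frac{7n^2}t-\frac{2n^2}q\\
&\ge\e(G)+\Phi(G)-\frac{10n^2}t
\ \ge\ \e(G)+\nu^*(G)-\frac{3n^2}k .
\end{align*}
By \eqref{eq:euler}, Lemma \ref{lem:lower} and $n\ge4k$, it follows that
\[
2\g(\Pi)\le\frac{\e(G)-\nu^*(G)}2+\frac{3n^2}{2k}\le\eg(G)+\frac{2n^2}k .
\]
In particular, $\g(\Pi)\le\g(G)+n^2/k\le\g(G)+\varepsilon m^2$.

For the non-orientable version we may assume that $G$ has a cycle. Give one edge of this cycle negative signature. This makes the embedding non-orientable and lowers the number of faces by at most one. Its crosscap number is thus at most $2\g(\Pi)+1\le\tg(G)+3n^2/k\le\tg(G)+\varepsilon m^2$.

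It remains to bound the running time. There are $q^{18q}$ choices of $\sigma$. For each of them we examine at most $q^{q^2}$ rotation systems in each of $n^2/q^2$ blocks, and we build $\Pi_\sigma$ and trace its faces in time $O(n^2)$. Step 0 examines at most $(2m)^{m^2}$ embeddings, where $m<q^3$. So the total time is $O(f(\varepsilon)\,m^2)$ with $f(\varepsilon)=2^{q^7}$. Since $1/\delta$ is a tower of height $O(\log k)$, the value $f(\varepsilon)$ is bounded by a tower of height $O(\log(2/\varepsilon))$.
\end{proof}

\end{document}
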